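# Torus knots of constant torsion from the pendulum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Calini and Ivey proved that every $(m,n)$ torus knot with $|m/n|<1/2$ is realized by a closed elastic rod of constant torsion. We give a short, self-contained proof. The angle on which closure depends, previously computed as an elliptic integral of the third kind, is identified with the angle between two Frenet vectors. It is then controlled by two estimates of length and never has to be evaluated.

## Introduction

A space curve is an *elastic rod* if it is critical for a linear combination of total squared curvature, total torsion and length. Langer and Singer integrated the equations of these curves in cylindrical coordinates [L-S2], extending their work on knotted elastic curves [L-S1]. In a study of Bäcklund transformations, Calini and Ivey singled out the rods of constant torsion. They showed that, for relatively prime $m,n$ with $|m/n|<1/2$, one of these rods is a smooth closed $(m,n)$ torus knot [C-I, Theorem 1.2]. That theorem, which supplies the closed curves on which the rest of their paper is built, is our subject.

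The proof in [C-I] starts from the solution of the rod equations in Jacobi elliptic functions. The angle through which the rod turns about its axis in one period is an elliptic integral of the third kind. This is reduced, using tables, to complete and incomplete integrals of the first two kinds, and the theorem follows from the limits of that expression at the ends of a one-parameter family. Ivey and Singer [I-S] obtain existence in the same way, and add uniqueness by differentiating Heuman's lambda function.

Two more recent results avoid explicit formulas, but concern other curves. Ghomi and Raffaelli [G-R] realize every knot type with constant torsion by convex integration, which does not provide elastic rods. Gruen [G] constructs knotted $p$-elasticae, finding the limits of the corresponding angle by asymptotic analysis.

We keep the continuity argument of [C-I] and the two vector fields from which [L-S2] obtains the cylindrical coordinates, but we dispense with the integration. The point is that the principal normal at a maximum of curvature and the binormal at the next inflection point are both radial. The angle we need is therefore the angle between these two vectors. When the torsion is small the binormal hardly moves, so the vectors are almost perpendicular. At the other end of the family, an arc of bounded length recedes from the axis, so the angle tends to zero.

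In Part I we construct the curves from the motion of a pendulum and check that they are elastic rods. In Part II we close them up and identify the knots; the proof ends in §2.2. No result of the papers cited above is assumed. As a supplement, §2.3 obtains the monotonicity of the angle from the same observation.

## I. Rods from the pendulum

### 1.1 Curvature and torsion

For $0<a<\pi$, let $\varphi(s)$ be the oscillation of a pendulum with amplitude $a$:
$$\varphi''=-\sin\varphi,\qquad \varphi(0)=0,\qquad \varphi'(0)=2\sin(a/2).$$
Its angular velocity $\kappa=\varphi'$ satisfies
$$\kappa'=-\sin\varphi,\qquad \tfrac12\kappa^2=\cos\varphi-\cos a.\tag{1}$$
Let $K$ be the quarter period. On $[0,K]$, $\varphi$ increases strictly from $0$ to $a$ and $\kappa$ decreases strictly to $0$. Since $\varphi(-s)=\varphi(s+2K)=-\varphi(s)$, the function $\cos\varphi$ is even and $2K$-periodic.

Let $M$ be the mean of $\cos\varphi$ over $[0,K]$. Then $\cos a<M<1$, so $M\to1$ as $a\to0$. The usual substitution $\sin(\varphi/2)=p\sin u$, with $p=\sin(a/2)$, gives $du=\cos(\varphi/2)\,ds$, and hence
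$$K=\int_0^{\pi/2}\frac{du}{\sqrt{1-p^2\sin^2u}},\qquad (1+M)K=2\int_0^{\pi/2}\sqrt{1-p^2\sin^2u}\;du\le\pi.\tag{2}$$
Thus $K$ and $M$ depend smoothly on $a$. As $a\to\pi$ we have $K\to\infty$, and so $M\to-1$. Let $a_*$ be the first zero of $M$. From now on we assume $0<a<a_*$ and put $\tau=\sqrt M$. Then
$$K\le\pi,\qquad \lim_{a\to0}\tau=1,\qquad \lim_{a\to a_*}\tau=0.\tag{3}$$

Define an analytic unit-speed curve $\gamma:\mathbb R\to\mathbb R^3$, with a positively oriented orthonormal frame $T,N,B$, by the Frenet equations
$$\gamma'=T,\qquad T'=\kappa N,\qquad N'=-\kappa T+\tau B,\qquad B'=-\tau N.$$
It has constant torsion $\tau$. (As in [C-I], curvature is signed, so that the frame is smooth at inflection points.) Following [L-S2], consider
$$J=(\cos\varphi-\tau^2)\,T-\sin\varphi\,N-\tau\kappa\,B,\qquad I=2\tau\,T+\kappa\,B.$$
The Frenet equations and (1) give
$$J'=0,\qquad I'=\tau\kappa\,N-\sin\varphi\,B=T\times J.\tag{4}$$

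### 1.2 The variational property

The equation $J'=0$ is the Euler–Lagrange equation of a rod. We include the standard verification.

**Proposition 1.1.** *The curve $\gamma$ is critical for*
$$\mathcal F=\tfrac12\int\kappa^2\,ds+2\sqrt M\int\tau\,ds+(M-\cos a)\int ds$$
*under compactly supported variations and, if $\gamma$ is closed, under variations through closed curves.*

*Proof.* Vary the curve together with its frame, keeping the frame orthonormal and $T$ tangent. On a closed curve, $N$ and $B$ return to themselves up to a common sign. Let a dot denote the derivative of the variation at $\gamma$, and put $V=\dot\gamma$.

In the original parameter $s$, with $v=|\gamma'|$, the three integrands are $\frac12|T'|^2/v$, $N'\cdot B$ and $v$. We have $\dot v=T\cdot V'$ and $\dot T=V'-\dot v\,T$. Also,
$$\begin{aligned}
\left(\tfrac12|T'|^2/v\right)^{\displaystyle\cdot}-(T'\cdot\dot T)'&=-T''\cdot\dot T-\tfrac12\kappa^2\dot v=-\left(\tfrac12\kappa^2T+\kappa'N+\tau\kappa B\right)\cdot V',\\
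(N'\cdot B)^{\displaystyle\cdot}-(\dot N\cdot B)'&=N'\cdot\dot B-\dot N\cdot B'=\kappa B\cdot V'.
\end{aligned}$$
Adding with the given coefficients and using (1), we get $\dot{\mathcal F}=-\int J\cdot V'\,ds$. This vanishes because $J$ is constant. $\square$

### 1.3 Cylindrical coordinates

Let $\mu=|J|$. Evaluating at $s=K$ gives $\mu^2=(\tau^2-\cos a)^2+\sin^2a$. Since $\cos a<\tau^2<1$,
$$0<\mu^2\le2(1-\cos a).\tag{5}$$

By (4), $I-\gamma\times J$ is constant. A translation of $\gamma$ removes the part of this constant perpendicular to $J$, so we may assume that $I=\gamma\times J+hJ$, where $h=I\cdot J/\mu^2$ is constant. Take cylindrical coordinates $(r,\theta,z)$, with unit vectors $e_r,e_\theta,e_z$, such that $J=\mu e_z$. Then $I=\mu(he_z-re_\theta)$. Computing $|I|^2$ and $J\times I$ in both frames, we find
$$\mu^2(r^2+h^2)=\kappa^2+4\tau^2,\tag{6}$$
$$\mu^2r\,e_r=-\kappa\sin\varphi\,T-\kappa(\cos\varphi+\tau^2)\,N+2\tau\sin\varphi\,B.\tag{7}$$
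By (6), $r$ is smallest where $\kappa=0$. Hence (7) and (5) give
$$r\ \ge\ r(K)=\frac{2\tau\sin a}{\mu^2}\ \ge\ \tau\cot(a/2).\tag{8}$$
In particular $\gamma$ misses the axis, and we may take $\theta$ to be a smooth real-valued function of $s$. Computing $J\cdot T$ and $I\cdot T$ in both frames gives
$$\mu z'=\cos\varphi-\tau^2,\qquad \mu(hz'-r^2\theta')=2\tau.\tag{9}$$

Equations (1), (6) and (9) express $r$, $z'$ and $\theta'$ as functions of $\cos\varphi$. All three are therefore even and $2K$-periodic in $s$. The same equations show that they are continuous in $(s,a)$. Consequently
$$\theta(s+2K)=\theta(s)+2\delta,\qquad\text{where}\quad \delta=\int_0^K\theta'\,ds,\tag{10}$$
and $\delta$ is a continuous function of $a\in(0,a_*)$.

## II. Closed rods

### 2.1 Closure and knot type

**Proposition 2.1.** *If $\delta=\pi m/n$, with $m,n$ relatively prime and $n>0$, then $\gamma$ is an embedded closed curve of length $2nK$, and is an $(m,n)$ torus knot.*

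*Proof.* Translate along the axis so that $z(0)=0$. Then $z$ is odd. Since $\tau^2$ is the mean of $\cos\varphi$, (9) shows that $z(K)=0$ and that $z$ is $2K$-periodic.

On $(0,K)$ we have $\mu z''=-\kappa\sin\varphi<0$, so $z>0$ there and $z'(0)>0>z'(K)$. By (6), $r'<0$ on $(0,K)$. Thus the profile $(r,z)$ traces, for $0\le s\le K$, a regular simple arc that lies above the $r$-axis except at its ends. For $-K\le s\le0$ it traces the mirror image of this arc. The profile is therefore a smooth embedding of $\mathbb R/2K\mathbb Z$ in the half-plane $r>0$.

By (10), $\gamma$ has period $2nK$. If $\gamma(s_1)=\gamma(s_2)$, the profile shows that $s_2-s_1=2jK$ for an integer $j$. Then (10) shows that $jm/n$ is an integer, so $n$ divides $j$. Hence the closed curve is embedded.

Now deform the profile, through embeddings in the half-plane, to a uniformly parametrized round circle. At the same time deform $\theta(s)$ linearly to $\delta s/K$. This preserves (10), so by the preceding paragraph the space curve remains closed and embedded. The final curve winds uniformly on a round torus, $m$ times around the axis and $n$ times around the tube. $\square$

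### 2.2 The angle between two Frenet vectors

It remains to show that $\delta$ takes enough values. Setting $s=0$ and $s=K$ in (7), where $\varphi$ and $\kappa$ respectively vanish, we obtain
$$e_r(0)=-N(0),\qquad e_r(K)=B(K).\tag{11}$$

**Lemma 2.2.** *For $0<a<a_*$,*
$$|\delta|\le\frac{\pi}{\tau}\tan\frac a2\qquad\text{and}\qquad|\cos\delta|\le\pi\tau.$$

*Proof.* Since $\gamma$ has unit speed, $|\theta'|\le1/r$. The first inequality follows from (8) and $K\le\pi$. Since $B$ has speed $\tau$ and $N(0)\cdot B(0)=0$, (11) gives
$$|\cos\delta|=|N(0)\cdot B(K)|\le|B(K)-B(0)|\le\tau K\le\pi\tau.\qquad\square$$

**Theorem 2.3** (Calini–Ivey). *Let $m,n$ be relatively prime integers with $|m/n|<1/2$. Then the $(m,n)$ torus knot is realized by a smooth closed elastic rod of constant torsion. The rod may be taken analytic, with nonzero torsion.*

*Proof.* We may assume $n>0$. We may also assume $m\ne0$, since the unknot $(0,1)$ has the same type as $(1,3)$. Then $d=\pi|m|/n$ lies in $(0,\pi/2)$.

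By (3) and Lemma 2.2, $|\delta|<d$ for $a$ near $0$. For $a$ near $a_*$ we have $|\cos\delta|<\cos d$, which forces $|\delta|>d$. So $|\delta|=d$ for some $a$. By Propositions 1.1 and 2.1, the corresponding curve is a closed elastic rod of constant torsion $\tau>0$, with the type of the $(m,n)$ torus knot or of its mirror image. In the second case we reflect it in a plane. This reverses the sign of the torsion and gives a critical curve for $\mathcal F$ with the sign of the middle coefficient reversed. $\square$

*Remarks.*

1. Up to scale, these are the curves of [C-I]. In the notation of elliptic functions, $\kappa=2p\operatorname{cn}(s,p)$ and $\tau^2=2E/K-1$. As $a\to a_*$ the curves approach the planar figure-eight elastica. In that limit $r(K)\to0$ and the integrand in (10) becomes unbounded, but the Frenet vectors in (11) are unaffected.

2. The radial lines in (11) are axes of half-turn symmetry of $\gamma$. Closing a curve by adjusting the angle between neighboring symmetry axes is a known device. Karcher [K] uses it with two principal normals for curves of constant curvature, and Duignan and Meiss [D-M] do so for curves of constant torsion. Here one of the axes is a binormal, and this is what yields the second estimate of Lemma 2.2. As for the first estimate, the recession of nearly helical rods from their axis was observed in [I-S, §4].

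### 2.3 Monotonicity

This section is not needed for Theorem 2.3. The monotonicity of $\delta$ was observed numerically in [C-I] and proved in [I-S], where it is the main step toward uniqueness. It too follows from (11).

**Proposition 2.4.** *As $a$ increases from $0$ to $a_*$, $\delta$ decreases strictly from $0$ to $-\pi/2$.*

*Proof.* Position the curves so that the frame at $s=0$ is independent of $a$, and let a dot denote $\partial/\partial a$. Define $\Omega(s)$ by $\dot X=\Omega\times X$ for $X=T,N,B$. Then $\Omega(0)=0$, and differentiating the Frenet equations gives $\Omega'=\dot\tau\,T+\dot\kappa\,B$.

By (11), $e_r(0)$ is fixed as $a$ varies, while $e_r(K)$ turns with angular velocity $W=\Omega(K)+\dot K\tau\,T(K)$. Differentiate the relations
$$\cos\delta=e_r(0)\cdot e_r(K),\qquad \sin\delta=\bigl(e_r(0)\times e_r(K)\bigr)\cdot e_z.$$
The derivative of $e_z$ contributes nothing, since the cross product is parallel to $e_z$. We obtain $\dot\delta=W\cdot e_z$, that is,
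$$\mu\dot\delta=\dot\tau\int_0^K(\cos\varphi-\tau^2)\,ds-\tau\int_0^K\kappa\dot\kappa\,ds-\tau(\tau^2-\cos a)\dot K.$$
The first integral is zero. For the second, (1) gives $\kappa\dot\kappa-\kappa'\dot\varphi=\sin a$. Since $\kappa\dot\varphi$ vanishes at $0$ and $K$, integration by parts yields $2\int_0^K\kappa\dot\kappa\,ds=K\sin a$. Finally $\dot K>0$ by (2), so
$$\mu\dot\delta=-\tau\left(\tfrac12K\sin a+(\tau^2-\cos a)\dot K\right)<0.$$

By (2), $2\tau K<(1+\tau^2)K\le\pi$. So on $[0,K]$ the binormal travels a distance less than $\pi/2$ on the unit sphere, and cannot reach $\pm N(0)$. Hence $\delta$ is never a multiple of $\pi$. Since $\delta\to0$ as $a\to0$, it stays in $(-\pi,0)$, and Lemma 2.2 shows that $\delta\to-\pi/2$ as $a\to a_*$. $\square$

### 2.4 Further Research

*Rods without inflection points:* For the knotted elastic curves of [L-S1], neighboring symmetry axes are both principal normals, and the second estimate of Lemma 2.2 does not apply as it stands. Is there an equally direct substitute?

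*Other curvature functions:* If a curve of constant torsion has curvature that is even about one point and odd about another, it has half-turn symmetries about a normal and a binormal. The cosine of the angle between these axes is bounded just as in Lemma 2.2. This may help in closing up the higher soliton curves considered in [C-I], although their knot types would require a new argument.

## References

[C-I] A. Calini, T. Ivey, *Bäcklund transformations and knots of constant torsion*, J. Knot Theory Ramifications 7 (1998), 719–746; arXiv:dg-ga/9608001.

[D-M] N. Duignan, J. D. Meiss, *Normal forms and near-axis expansions for Beltrami magnetic fields*, arXiv:2108.03337 (2021).

[G-R] M. Ghomi, M. Raffaelli, *h-Principles for curves and knots of constant torsion*, Comment. Math. Helv. (2026); arXiv:2410.06027.

[G] F. Gruen, *Existence of closed non-planar p-elasticae*, arXiv:2609.02073 (2026).

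[I-S] T. Ivey, D. Singer, *Knot types, homotopies and stability of closed elastic rods*, Proc. London Math. Soc. (3) 79 (1999), 429–450; arXiv:math/9901131.

[K] H. Karcher, *Closed constant curvature space curves*, arXiv:2004.10284 (2020).

[L-S1] J. Langer, D. Singer, *Knotted elastic curves in $\mathbb R^3$*, J. London Math. Soc. (2) 30 (1984), 512–520.

[L-S2] ———, *Lagrangian aspects of the Kirchhoff elastic rod*, SIAM Review 38 (1996), 605–618.
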